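\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathsf{b}}
\newcommand{\dr}{\mathsf{d}}

\title[Uniqueness for infinite logistic populations]
{Uniqueness and non-uniqueness for infinite populations with
dispersal and logistic-type interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite system of point entities in $\mathbb{R}^d$ is considered.
The entities immigrate, produce offspring at a distance, and die, in
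particular from pairwise competition. For the model without
reproduction, Kozitsky and R\"ockner proved that the Fokker-Planck
equation and a restricted martingale problem are well-posed for
sub-Poissonian initial states. We remove these restrictions and cover
the Bolker-Pacala model as well. For an even competition kernel, the
unrestricted martingale problem is shown to be well-posed for every
tempered initial configuration, and the Fokker-Planck equation for every
initial state with a finite weighted first moment. For general kernels,
the same holds under a growth condition met by all sub-Poissonian
states. The process is strong Markov, and at positive times it has local
exponential moments bounded independently of the initial state. For
kernels of finite range, uniqueness holds for all configurations of
subexponential growth. An example shows that it can fail for exponential
growth.
\end{abstract}

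\maketitle
\tableofcontents

\section{Introduction}

Every positive solution of Verhulst's equation $\dot N_t=rN_t-cN_t^2$,
$r,c>0$, satisfies $N_t\le r/c+1/(ct)$. Competition thus makes a
population forget how large it was at the start. In individual-based
versions of this model, the same quadratic term makes the death rates
unbounded and destroys monotonicity. For an infinite population it is
then unclear whether the rates determine the evolution at all, since an
influence might arrive from spatial infinity in finite time.

We study this question in the habitat $X=\mathbb{R}^d$. A pure state of
the population is a locally finite counting measure $\gamma$ on $X$, and
the Kolmogorov operator is $L=L^++L^-$, where
\begin{equation}\label{L}
\begin{split}
(L^+F)(\gamma)&=\int_X\br(x,\gamma)[F(\gamma\cup x)-F(\gamma)]\,dx,\\
(L^-F)(\gamma)&=\sum_{x\in\gamma}\dr(x,\gamma\setminus x)
[F(\gamma\setminus x)-F(\gamma)].
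\end{split}
\end{equation}
Here $\gamma\cup x=\gamma+\delta_x$,
$\gamma\setminus x=\gamma-\delta_x$, and for any positive measure $\nu$
on $X$,
\begin{equation}\label{rates}
\br(x,\nu)=b(x)+\int_Xa^+(x-y)\nu(dy),\quad
\dr(x,\nu)=m(x)+\int_Xa(x-y)\nu(dy).
\end{equation}
The functions $b$, $m$, $a^+$ and $a$ describe immigration, mortality,
dispersal and competition, respectively. The choice $b=0$ gives the
Bolker-Pacala model \cite{BP}. Random states evolve according to the
Fokker-Planck equation
\begin{equation}\label{FPE}
\mu_t(F)=\mu_0(F)+\int_0^t\mu_s(LF)\,ds,\qquad \mu(F):=\int F\,d\mu .
\end{equation}

Kozitsky and R\"ockner \cite{KR} treated the case $a^+=0$, with
continuous coefficients, $a(0)>0$ and $a(x)\le C(1+|x|)^{-d-1}$. Their
initial states are \emph{sub-Poissonian}: the correlation functions of
all orders $n$ exist and are bounded by $\varkappa^n$ for some
$\varkappa$. For such states they proved that \eqref{FPE} has a unique
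solution. They also constructed a Markov process on the space $\Gamma_*$
of tempered configurations, unique among the solutions of the martingale
problem that have sub-Poissonian marginals. No nonempty deterministic
configuration is a sub-Poissonian state, so this gives no transition
function on $\Gamma_*$. The corresponding result for the Bolker-Pacala
model is left open in \cite{KR}.

The present article improves these results in three directions.
\begin{itemize}
\item Dispersal is allowed, with no comparison between $a^+$ and $a$.
The coefficients need only be measurable, and the kernels may decay like
any integrable power.
\item The Ruelle bounds on the initial state are replaced by one moment
condition, and the martingale problem carries no restriction on
marginals. For even $a$, we get a strong Markov process on the whole of
$\Gamma_*$.
\item We show that some growth condition is indispensable. In the class
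of kernels of finite range, the border between uniqueness and
non-uniqueness lies at exponential growth.
\end{itemize}

Section 2 fixes the notation. Section 3 contains the results, the plan
of the proofs and a comparison with earlier work. Sections 4 and 5 give
a priori estimates and introduce auxiliary finite systems. The
well-posedness theorems are proved in Section 6, and the non-uniqueness
theorem in Section 7.

\section{Preliminaries}

\subsection{Configuration spaces and test functions}
Let $\Gamma$ be the Polish space of locally finite counting measures on
$X$ with the vague topology, and $\mathcal P(\Gamma)$ the set of Borel
probability measures on it. Multiple points are allowed, and sums over
$x\in\gamma$ count multiplicities. We write
$\gamma(f)=\int f\,d\gamma$ and $|\gamma|=\gamma(X)$. Put
$\Lambda_r=\{x:|x|<r\}$. The restriction of $\gamma$ to $\Lambda_r$ is
denoted by $\gamma|_r$, and the set of finite configurations in
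$\Lambda_r$ by $\Gamma_r$. A Borel function on $\Gamma$ is \emph{local}
if it depends only on $\gamma|_r$ for some $r$. As the domain of $L$ we
take
\[
\mathcal F=\{\gamma\mapsto e^{-\gamma(\theta)}:\ \theta\ge0
\text{ continuous with compact support}\}.
\]
For $F\in\mathcal F$ one has $L^+F\le0\le L^-F$. Hence $L^\pm F$ are
defined on all of $\Gamma$, possibly with infinite values (we set
$0\cdot\infty=0$).

\subsection{Tempered configurations}
Fix $p>d$ and $\beta\ge0$, and set
\[
\psi(x)=(1+|x|)^{-p}e^{-\beta|x|},\qquad \Phi(\gamma)=\gamma(\psi),
\qquad\Gamma_*=\{\gamma\in\Gamma:\Phi(\gamma)<\infty\}.
\]
We write $\psi(r)$ for the value of $\psi$ at $|x|=r$. Weak convergence
of the finite measures $\psi\gamma$ makes $\Gamma_*$ a Polish space. Its
Borel sets are those inherited from $\Gamma$, and $\Phi$ is continuous
on it. For $p=d+1$ and $\beta=0$ this is the space used in \cite{KR}. By
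$\mathfrak D$ we denote the space of cadlag paths $(\gamma_t)_{t\ge0}$
in $\Gamma_*$, with its right-continuous natural filtration
$(\mathfrak F_t)$.

The triangle inequality gives
\begin{gather}
\psi(x)\psi(y)\le\psi(x+y),\label{sub}\\
\psi(x-y)\psi(x)\le2^p\psi(y)
\big[(1+|x|)^{-p}+(1+|x-y|)^{-p}\big].\label{conv}
\end{gather}
By \eqref{sub}, bounded shifts change $\psi$ by bounded factors. For
$r\ge0$, let $\psi_r=\min\{\psi,\psi(r)\}$ and
$\Phi_r(\gamma)=\gamma(\psi_r)$, so that $\Phi_0=\Phi$. By \eqref{conv}
and the integrability of $\psi$,
\begin{equation}\label{convr}
\int_X\psi(x-y)\psi_r(x)\,dx\le C\psi_r(y),
\end{equation}
with $C$ independent of $r$ and $y$.

\section{The Results}

\subsection{The Fokker-Planck equation}
The following is assumed throughout.

\begin{assumption}\label{ass}
The functions $b,m,a^+,a$ are nonnegative and Borel. The functions $b$,
$m$, $a^+/\psi$ and $a/\psi$ are bounded. For some $a_0>0$, one has
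$a\ge a_0$ in a neighborhood of the origin.
\end{assumption}

Divide $X$ into cells $\Delta_z=z+[0,h)^d$, $z\in h\mathbb Z^d$, with
$h$ so small that $a(x-y)\ge a_0$ whenever $x$ and $y$ lie in the same
cell. Constants $C$ may change from line to line. They depend only on
$d,p,\beta,h,a_0$ and the bounds in Assumption \ref{ass}, unless a
further dependence is shown by a subscript.

We consider two cases, each with its own measure $W$ of the size of a
configuration:
\begin{itemize}
\item[(I)] $\beta=0$, $a(x)=a(-x)$ for all $x$, and $W=\Phi$;
\item[(II)] $\beta\ge0$ and $a$ are arbitrary, and
$W(\gamma)=\sup_z\psi(z)^\kappa\gamma(\Delta_z)$ with
$0<\kappa<\kappa_0$.
\end{itemize}
The constant $\kappa_0>0$ is defined in \eqref{kappa} and depends only
on the parameters just listed. It is less than $(p-d)/(3p)$, so that
$\Phi\le CW$ in both cases.

\begin{definition}\label{dFPE}
A measurable family $(\mu_t)_{t\ge0}\subset\mathcal P(\Gamma)$ solves
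the Fokker-Planck equation if, for all $F\in\mathcal F$ and $t>0$,
\[
\int_0^t\mu_s(|L^+F|+|L^-F|)\,ds<\infty
\]
and \eqref{FPE} holds. If $a^+\not\equiv0$, we also require that
$\int_0^t\mu_s(\Phi)\,ds<\infty$ for all $t$.
\end{definition}

\begin{theorem}\label{T1}
In either of the cases {\rm(I)} and {\rm(II)}, let
$\mu_0\in\mathcal P(\Gamma)$ satisfy $\mu_0(W)<\infty$. Then the
Fokker-Planck equation has exactly one solution starting from $\mu_0$.
Moreover:
\begin{itemize}
\item[(a)] $\mu_t(W)<\infty$ for all $t$.
\item[(b)] On each ball, $\mu_t$ is the limit in total variation, as
$R\to\infty$, of the state at time $t$ of the population confined to
$\Lambda_R$.
\item[(c)] For each $\lambda\ge1$ there is $K_\lambda$, independent of
$\mu_0$, such that
\begin{equation}\label{cdi}
\sup_z\int_\Gamma e^{\lambda\gamma(\Delta_z)}\mu_t(d\gamma)
\le\exp\Big(\lambda K_\lambda+\frac{4\lambda^2}{a_0t}\Big),\qquad t>0.
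\end{equation}
\end{itemize}
\end{theorem}

\subsection{The Markov process}

\begin{definition}\label{dMP}
A probability measure $P$ on $\mathfrak D$ solves the martingale problem
with initial state $\mu$ if $\gamma_0$ has law $\mu$ and
\[
M^F_t=F(\gamma_t)-\int_0^t(LF)(\gamma_s)\,ds
\]
is a local martingale under $P$ for each $F\in\mathcal F$.
\end{definition}

The integral exists for every path in $\mathfrak D$; see \eqref{LF}
below.

\begin{theorem}\label{T2}
In either of the cases {\rm(I)} and {\rm(II)}, the martingale problem
has exactly one solution $P_\mu$ for each $\mu$ concentrated on
$\{W<\infty\}$. Its paths almost surely stay in $\{W<\infty\}$. The
family $P_\gamma:=P_{\delta_\gamma}$ is measurable in $\gamma$ and
strong Markov, and $P_\mu=\int P_\gamma\,\mu(d\gamma)$. In particular,
in case {\rm(I)} the martingale problem is well-posed for every initial
state on $\Gamma_*$.
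\end{theorem}

If $a$ and $a^+$ have bounded supports, one may use case (II) with
$\beta=1$. Both theorems then apply to every initial configuration with
$\log(1+\gamma(\Lambda_r))=o(r)$. The next statement shows that $o(r)$
cannot be replaced by $O(r)$.

\begin{theorem}\label{T3}
Let $b=m=a^+=0$, and let $a$ be even, continuous and compactly
supported, with $a(0)>0$.
\begin{itemize}
\item[(a)] There exists $\gamma\in\Gamma$ such that the Fokker-Planck
equation has two different solutions starting from $\delta_\gamma$.
\item[(b)] Suppose that some $v\in X$ satisfies $a(v)\ge36a(0)$ and
$a(kv)=0$ for all integers $k\ge2$. Then one may take
$\gamma=N_0\sum_{k\ge0}128^k\delta_{kv}$ with $N_0$ large. If
$\beta|v|>\log128$, then $\gamma\in\Gamma_*$, and the martingale problem
also has two solutions with initial state $\delta_\gamma$.
\end{itemize}
\end{theorem}

\subsection{The scheme of the proofs and comments}

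\subsubsection{Concerning Theorems \ref{T1} and \ref{T2}}
The assumptions of \cite{KR} imply Assumption \ref{ass} with $p=d+1$,
$\beta=0$ and $a^+=0$. In case (II),
\begin{equation}\label{Wbound}
W(\gamma)^{1/\kappa}\le\sum_z\psi(z)\gamma(\Delta_z)^{1/\kappa},
\end{equation}
so $\mu_0(W)<\infty$ for every sub-Poissonian $\mu_0$. Hence our
theorems cover all models and initial states of \cite{KR}, whether or
not $a$ is even. Remark \ref{rKR} shows that they yield the same objects
there.

The proofs do not use correlation functions. Seen inside $\Lambda_R$, an
arbitrary solution of \eqref{FPE} is represented by a finite system
driven by a measure outside $\Lambda_R$. We couple this system with the
one having an empty exterior, and estimate the $\psi$-weighted number of
discrepancies. These multiply at a rate proportional to the local
density. Competition bounds the density only by $C/t$, which is not
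integrable at zero. In case (II), the divergence is cut off by the
initial density and costs a small power of $1/\psi(R)$. In case (I) this
cost would be too high, and we use a cancellation. A discrepancy kills a
common particle at the same rate at which that particle kills it, so
only differences of $\psi$ enter the estimate. The same coupling gives
both existence and uniqueness.

We do not know whether evenness can be dropped in case (I), and we have
not optimized $\kappa_0$. Theorem \ref{T3} shows that the condition
$\beta=0$ in (I) and the smallness of $\kappa$ in (II) cannot be
dropped.

\subsubsection{Concerning Theorem \ref{T3}}
We place rapidly growing clusters along a ray. A cluster wipes out its
smaller neighbor unless it is itself wiped out first by its larger
neighbor. Either the even or the odd clusters survive this initial
stage, and the initial configuration does not decide which.

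\subsubsection{Relation to earlier work}
The closest work is \cite{KR}. For the Bolker-Pacala model, finite
populations were treated by Fournier and M\'el\'eard \cite{FM}.
Etheridge \cite{Eth} constructed infinite locally regulated populations,
without uniqueness. Kondratiev and Kozitsky \cite{KK} obtained an
evolution of sub-Poissonian states. The uniqueness theorem of Garcia and
Kurtz \cite{GK} for spatial birth-and-death processes concerns constant
death rates.

Baccelli, Mathieu and Norros \cite{BMN} studied the case of constant
$b$, $m=a^+=0$ and radial $a$. They constructed the process and its
stationary regime. The balance between the creation and the removal of
discrepancies appears in their work, through the mass transport
principle for translation invariant states. Our argument in case (I) is
a weighted version of their observation that needs no translation
invariance.

On a lattice, well-posedness for a discrete Bolker-Pacala model was
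proved by Bezborodov, Kondratiev and Kutoviy \cite{BKK}. Recently,
de Oliveira Madeira, Ortgiese and Penington \cite{MOP} combined moment
bounds with a coupling to construct a non-monotone lattice system with
on-site competition and nearest-neighbor migration. They obtain a
semigroup on a tempered space and a cadlag process for bounded initial
densities, and they remark that their method allows subexponential
growth. Bounds independent of the initial state are known for lattice
logistic systems; see \cite{HW}. Non-uniqueness caused by an influence
from infinity is known for other infinite systems; see \cite{HNV} and
the discussion of Lanford's example there.

Three of our tools are standard: the basic coupling \cite{Lig}, the
replacement of coefficients by conditional expectations \cite{Gy}, and
the passage from uniqueness of marginals to the Markov property
\cite[Theorem 4.4.2]{EK}. We give the arguments in the form needed here.

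\section{Properties of Possible Solutions}

Define the weighted birth and death rates
\[
J_r^+(\gamma)=\int_X\psi_r(x)\br(x,\gamma)\,dx,\qquad
J_r^-(\gamma)=\sum_{x\in\gamma}\psi_r(x)\dr(x,\gamma\setminus x),
\]
and put $J=J_0^++J_0^-$. By \eqref{convr},
\begin{equation}\label{Jplus}
J_r^+\le C\int_X\psi_r\,dx+C\Phi_r,
\end{equation}
where the last term is absent if $a^+=0$. By \eqref{sub},
$\psi(x-y)\le\psi(y)/\psi(x)$. Hence every bounded local $F$ satisfies
\begin{equation}\label{LF}
|L^+F|+|L^-F|\le C_F\min\{J,(1+\Phi)^2\}.
\end{equation}
For an initial state with $\mu_0(\Phi)<\infty$, set
\[
\omega(r)=\mu_0(\Phi_r)+\int_X\psi_r\,dx .
\]
By dominated convergence, $\omega(r)\to0$ as $r\to\infty$.

\begin{lemma}\label{apriori}
Let $(\mu_t)$ solve the Fokker-Planck equation, with
$\mu_0(\Phi)<\infty$. Then
\begin{equation}\label{tail}
\sup_{t\le T}\mu_t(\Phi_r)+\int_0^T\mu_t(J_r^++J_r^-)\,dt
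\le C_T\,\omega(r),\qquad r\ge0 .
\end{equation}
Moreover, \eqref{FPE} holds for all bounded local $F$.
\end{lemma}

\begin{proof}
Apply \eqref{FPE} to $F=(1-e^{-\epsilon\gamma(\theta)})/\epsilon$. As
$\epsilon\downarrow0$, we have $F(\gamma)\uparrow\gamma(\theta)$ and
$F(\gamma\cup x)-F(\gamma)\uparrow\theta(x)$. Move the death term to the
left, let $\epsilon\downarrow0$, and then let $\theta\uparrow\psi_r$.
Monotone convergence gives
\begin{equation}\label{balance}
\mu_t(\Phi_r)+\int_0^t\mu_s(J_r^-)\,ds
=\mu_0(\Phi_r)+\int_0^t\mu_s(J_r^+)\,ds .
\end{equation}
The right-hand side is finite by \eqref{Jplus} and Definition
\ref{dFPE}. Gronwall's inequality now yields \eqref{tail}.

The total rate of jumps in $\Lambda_r$ is at most $J/\psi(r)$. So for
$F(\gamma)=f(\gamma|_r)$, each side of \eqref{FPE} is the integral of
$f$ against a finite signed measure on $\Gamma_r$. These two measures
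agree on the functions $e^{-\gamma(\theta)}$ with $\theta$ supported in
$\Lambda_r$. This class is closed under multiplication, contains $1$ and
generates the $\sigma$-field. Hence the measures coincide.
\end{proof}

\begin{lemma}\label{true}
Let $P$ solve the martingale problem with an initial state $\mu$ such
that $\mu(\Phi)<\infty$. Then
\begin{equation}\label{Pint}
\E\int_0^T(\Phi+J)(\gamma_t)\,dt\le C_T(1+\mu(\Phi)),
\end{equation}
and each $M^F$, $F\in\mathcal F$, is a martingale. In particular, the
marginals of $P$ solve the Fokker-Planck equation.
\end{lemma}

\begin{proof}
Let $\tau_n=\inf\{t:\Phi(\gamma_t)>n\}$. Since the paths are cadlag in
$\Gamma_*$, $\tau_n\to\infty$. By \eqref{LF}, $M^F$ stopped at $\tau_n$
is bounded on bounded time intervals, hence a martingale. The argument
for \eqref{balance} gives
\[
\E\,\Phi(\gamma_{t\wedge\tau_n})
+\E\int_0^{t\wedge\tau_n}J_0^-(\gamma_s)\,ds
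=\mu(\Phi)+\E\int_0^{t\wedge\tau_n}J_0^+(\gamma_s)\,ds<\infty .
\]
Now \eqref{Pint} follows from \eqref{Jplus}, Gronwall's inequality and
Fatou's lemma. By \eqref{LF} and \eqref{Pint}, $\sup_{t\le T}|M_t^F|$ is
integrable, so $M^F$ is a martingale.
\end{proof}

\begin{remark}\label{rKR}
For the model of \cite{KR} and $\mu_0(\Phi)<\infty$, Definition
\ref{dFPE} is equivalent to the definition used there. The test
functions of \cite{KR} for \eqref{FPE} are bounded and local, so one
implication follows from Lemma \ref{apriori}. For the converse, these
test functions include all powers of
$u=\gamma(\theta)/(1+\gamma(\theta)/2)$, where $\theta$ is arbitrary up
to a positive factor. Since $L^+u$ is bounded, both $L^\pm u$ are
integrable. For $s>0$ we have $e^{-s\gamma(\theta)}=g(u)$ with
$g\in C^1[0,2]$. Approximate $g$ by polynomials in $C^1$ and use
$|L^\pm f(u)|\le\|f'\|_\infty|L^\pm u|$.

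Consequently, for sub-Poissonian $\mu_0$, the solution in Theorem
\ref{T1} is the one found in \cite{KR}. By \eqref{Pint} and dominated
convergence, the martingale property extends to the functions
$e^{-\gamma(f\psi)}$ with $f\ge0$ bounded and continuous. So $P_{\mu_0}$
also solves the restricted martingale problem of \cite{KR}.
\end{remark}

\section{Auxiliary Models}

\subsection{The confined population}
Let $\eta^R$ be the jump process on $\Gamma_R$ whose generator $L_R$ is
obtained from \eqref{L} by suppressing births outside $\Lambda_R$. It
starts from $\gamma|_R$, where $\gamma$ has law $\mu_0$. Its birth rate
grows at most linearly in $|\eta|$, so it does not explode. Dynkin's
formula gives \eqref{balance} for its laws, with $\le$ in place of
equality. Thus \emph{the laws of $\eta^R_t$ satisfy \eqref{tail},
uniformly in $R$}. In particular,
\begin{equation}\label{var}
\E\Big[\Phi(\eta^R_0)+\sum_{0<t\le T}|\eta^R_t-\eta^R_{t-}|(\psi)\Big]
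\le C_T\,\omega(0),
\end{equation}
where $|\eta-\eta'|(\psi)$ is the integral of $\psi$ against the total
variation measure of $\eta-\eta'$. Put
\[
N_z(t)=\eta_t^R(\Delta_z),\qquad
\rho_r(\eta)=\max_z\eta(\Delta_z\cap\Lambda_r).
\]

\begin{lemma}\label{expm}
Let $n\in[1,\infty]$ and suppose that $\rho_R(\eta^R_0)\le n$ almost
surely. For $\lambda\ge1$, set
\[
g_\lambda(t)=\Big(\frac{a_0t}{4\lambda}+\frac1n\Big)^{-1}.
\]
Then, with constants independent of $R$, $z$, $n$ and the initial state,
\begin{gather}
\E\,e^{\lambda N_z(t)}\le\exp(\lambda K_\lambda+\lambda g_\lambda(t)),
\label{e1}\\
\E\sup_{s\le t\le T}e^{N_z(t)}\le C_T\,e^{2g_2(s)} .\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $\eta_0^R$ is deterministic. The total death rate in
$\Delta_z$ is at least $a_0N_z(N_z-1)$. The total birth rate there is at
most
\[
B_z:=C+C\sum_{z'}\psi(z-z')N_{z'} .
\]
Since $1-e^{-\lambda}\ge1/2$,
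\begin{equation}\label{gen}
L_Re^{\lambda N_z}\le e^{\lambda N_z}
\Big[e^\lambda B_z-\frac{a_0}2N_z(N_z-1)\Big].
\end{equation}
Only finitely many cells meet $\Lambda_R$. So the total death rate grows
quadratically in $|\eta|$, and $L_Re^{\lambda|\eta|}$ is bounded above
for each $\lambda$. Hence all exponential moments of $|\eta^R_t|$ are
locally bounded in $t$, and Dynkin's formula applies to
$e^{\lambda N_z}$. The functions $y_z(t)=\E\,e^{\lambda N_z(t)}$ and
$y=\max_zy_z$ are therefore locally Lipschitz.

For almost every $t$, we have $y'(t)=y_z'(t)$ for any $z$ attaining the
maximum. Fix such $t$ and $z$. By convexity,
$\lambda(N_{z'}-N_z)e^{\lambda N_z}\le e^{\lambda N_{z'}}-e^{\lambda N_z}$.
Since $y_{z'}\le y_z$, this gives
$\E[N_{z'}e^{\lambda N_z}]\le\E[N_ze^{\lambda N_z}]$ for all $z'$. Then
\eqref{gen} yields, for a suitable $K_\lambda>0$,
\[
y'\le\frac{a_0}4\,\E\big[(K_\lambda^2-N_z^2)e^{\lambda N_z}\big].
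\]
Put $u=\lambda^{-1}\log y$. The function $s\mapsto s\log^2s$ is convex
on $[1,\infty)$, so $\E[N_z^2e^{\lambda N_z}]\ge yu^2$. Thus
\[
u'\le\frac{a_0}{4\lambda}(K_\lambda^2-u^2),\qquad u(0)\le n .
\]
The function $K_\lambda+g_\lambda$ satisfies the reverse inequalities,
which proves \eqref{e1}.

For \eqref{e2}, bound the supremum by the value at time $s$ plus the sum
of all upward jumps. The expectation of this is at most
\[
\E\,e^{N_z(s)}+(e-1)\int_s^T\E[B_z(t)e^{N_z(t)}]\,dt .
\]
Now use $N_{z'}e^{N_z}\le e^{2N_z}+e^{2N_{z'}}$ and \eqref{e1} with
$\lambda=2$.
\end{proof}

\subsection{Driven systems}
A \emph{driven system in $\Lambda_R$} is a Markov birth-and-death
process $\zeta_t$ on finite configurations, possibly time-inhomogeneous,
together with a measure $\nu_t$ on $X\setminus\Lambda_R$ that is a
measurable function of $(t,\zeta_t)$. With $\xi_t=\zeta_t|_R$, we
require the following.
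\begin{itemize}
\item Points are born at $x\in\Lambda_R$ with rate density
$\br(x,\xi_t+\nu_t)$, and each $x\in\xi_t$ dies at rate
$\dr(x,(\xi_t\setminus x)+\nu_t)$.
\item The total birth rate and $\nu_t(\psi)$ are $O(1+|\zeta_t|)$, and
the total death rate is $O(1+|\zeta_t|^2)$. The constants here may
depend on the system.
\end{itemize}
We measure the influence of the exterior by
\begin{equation}\label{I}
I_t=\nu_t(\psi)+\sum_{x\in\xi_t}\psi_{R/2}(x)\int a(x-y)\nu_t(dy).
\end{equation}

For $R'\ge R$, the process $\zeta=\eta^{R'}$ with
$\nu_t=\zeta_t-\zeta_t|_R$ is a driven system in $\Lambda_R$. For it,
$I_t\le(\Phi_{R/2}+J^-_{R/2})(\zeta_t)$, and \eqref{tail} gives
\begin{equation}\label{I1}
\E\int_0^TI_t\,dt\le C_T\,\omega(R/2).
\end{equation}
The next lemma produces a driven system from an arbitrary solution of
\eqref{FPE}.

\begin{lemma}\label{mimic}
Let $(\mu_t)$ solve the Fokker-Planck equation, with
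$\mu_0(\Phi)<\infty$. Let $R,T,\varepsilon>0$, and let $\pi_t$ be the
law of $\gamma|_R$ under $\mu_t$. There exist a driven system in
$\Lambda_R$ on $[0,T]$, with $\xi_0$ of law $\pi_0$, and an event $A$
with $\PP(A)\ge1-\varepsilon$, such that
\begin{equation}\label{I2}
\E\Big[\one_A\int_0^TI_t\,dt\Big]\le C_T\,\omega(R/2)
\end{equation}
and $|\PP(\xi_t\in B)-\pi_t(B)|\le\varepsilon$ for all $t\le T$ and all
Borel $B\subset\Gamma_R$. The event $A$ is determined by the system and
an independent random variable.
\end{lemma}

\begin{proof}
Disintegrate the measure $\mu_t(d\gamma)dt$ on $[0,T]\times\Gamma$ with
respect to $(t,\gamma|_R)$. Let $\bar\nu(t,\xi)$ be the conditional mean
of $\gamma-\gamma|_R$ given $(t,\gamma|_R)=(t,\xi)$. By \eqref{tail},
$\bar\nu(t,\xi)(\psi)<\infty$ outside a null set, on which we put
$\bar\nu=0$. Let $Q_t(\xi,d\xi')$ be the jump kernel on $\Gamma_R$ given
by the rates of a driven system with exterior $\bar\nu(t,\xi)$, and let
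$q_t(\xi)$ be its total mass. The rates \eqref{rates} are affine in
$\nu$. So Lemma \ref{apriori} gives, for all bounded Borel $f$,
\begin{equation}\label{proj}
\pi_t(f)=\pi_0(f)+\int_0^t\pi_s(Q_sf-q_sf)\,ds,\qquad
\int_0^T\pi_s(q_s)\,ds<\infty .
\end{equation}

These rates may be singular, so we truncate them. Let
\[
D=\{(t,\xi):|\xi|+\bar\nu(t,\xi)(\psi)\le k\},\qquad
Q'=\one_DQ,\qquad V=\one_{D^c}\,q ,
\]
with $k$ so large that $\int_0^T\pi_s(V_s)\,ds\le\varepsilon$. For each
$n$, the operators $f\mapsto Q'_tf-(\one_Dq_t+V_t\wedge n)f$ are bounded
uniformly in $t$. They generate sub-Markov kernels $P^n_{s,t}$.
Variation of constants in \eqref{proj} gives
\[
\pi_t=\pi_0P^n_{0,t}+\int_0^t
\big[\pi_s(Q_s-Q'_s)-(V_s-n)_+\,\pi_s\big]P^n_{s,t}\,ds .
\]
The first term in the bracket contributes a positive measure of mass at
most $\varepsilon$. The contribution of the second tends to zero in
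total variation as $n\to\infty$. The measures $\pi_0P^n_{0,t}$ decrease
to a measure $\pi_t'$, which therefore satisfies
\begin{equation}\label{dom}
\pi'_t\le\pi_t,\qquad\pi'_t(\Gamma_R)\ge1-\varepsilon .
\end{equation}
Expansion in the number of jumps shows that $\pi'_t$ is the endpoint
distribution of step paths $\xi$ on $[0,t]$. A path with jump times
$s_1<\dots<s_j$ has the weight
\begin{equation}\label{weight}
\pi_0(d\xi_0)\prod_{i=1}^jQ'_{s_i}(\xi_{s_i-},d\xi_{s_i})\,ds_i\
\exp\Big(-\int_0^tq_s(\xi_s)\,ds\Big).
\end{equation}

Now let $\zeta=\xi$ be the driven system with initial law $\pi_0$ and
exterior $\nu=\one_D\bar\nu$. Its jump kernel equals $Q$ on $D$, and its
total rate $\tilde q$ is at most $q$. Take an independent standard
exponential variable $\mathbf e$. Let $A_t$ be the event that
$(s,\xi_{s-})\in D$ at all jump times $s\le t$ and that
$\int_0^t(q_s-\tilde q_s)(\xi_s)\,ds<\mathbf e$. Restricted to $A_t$,
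the law of the path on $[0,t]$ is exactly \eqref{weight}. Hence
$\PP(\xi_t\in\cdot\,;A_t)=\pi'_t$.

Put $A=A_T$, so that $A\subset A_t$ for $t\le T$. By \eqref{dom},
$\PP(A)\ge1-\varepsilon$ and $\PP(\xi_t\in\cdot\,;A)\le\pi_t$. Applying
this to $B$ and to its complement gives
$|\PP(\xi_t\in B)-\pi_t(B)|\le\varepsilon$. Finally, \eqref{I} is linear
and increasing in $\nu$. So the left-hand side of \eqref{I2} is at most
$\int_0^T\mu_t(\Phi_{R/2}+J^-_{R/2})\,dt$, and \eqref{tail} applies.
\end{proof}

\section{Solving the Fokker-Planck Equation and the Martingale Problem}

\subsection{The coupling}
Both theorems rest on the following statement.

\begin{proposition}\label{key}
In either of the cases {\rm(I)} and {\rm(II)}, let $\mu_0(W)<\infty$ and
$T>0$. For each $R$ in a sequence tending to infinity, consider a driven
system in $\Lambda_R$ with $\xi_0$ distributed as $\eta_0^R$. Suppose
that \eqref{I2} holds with events $A=A^R$ such that $\PP(A^R)\to1$. Then
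these systems can be coupled with $\eta^R$ so that, for every $r>0$,
\begin{equation}\label{agree}
\PP\big(\xi_t|_r\ne\eta^R_t|_r\text{ for some }t\le T\big)\to0,
\qquad R\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the drift of the discrepancies.}
Write $\eta=\eta^R$ and take $\eta_0=\xi_0$. Let $\chi=\eta\wedge\xi$ be
the configuration of common particles, and let
$\sigma=\eta+\xi-2\chi$ be the configuration of discrepancies. We use
the basic coupling. A birth at $x\in\Lambda_R$, or the death of a
particle of $\chi$, occurs in both systems at the smaller of the two
rates, and in one system alone at the excess rate. All other transitions
occur separately, at their own rates.

Put $U_t=\sigma_t(\psi)$, so that $U_0=0$. Three kinds of transitions
change $U$.
\begin{itemize}
\item An unmatched birth at $x$ has rate density at most
$\int a^+(x-y)(\sigma+\nu)(dy)$. It raises $U$ by at most $\psi(x)$.
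\item An unmatched death of $x\in\chi$ has rate at most
$\int a(x-y)(\sigma+\nu)(dy)$. It raises $U$ by at most $\psi(x)$.
\item A particle $y\in\sigma$ dies at rate at least
$\sum_{x\in\chi}a(y-x)$. This lowers $U$ by $\psi(y)$.
\end{itemize}
By \eqref{convr}, the drift of $U$ is therefore at most
\begin{equation}\label{drift}
\begin{split}
CU&+\sum_{y\in\sigma}\sum_{x\in\chi}
\big[a(x-y)\psi(x)-a(y-x)\psi(y)\big]\\
&+C\nu(\psi)+\sum_{x\in\chi}\psi(x)\int a(x-y)\nu(dy).
\end{split}
\end{equation}

In Steps 2 and 3 we bound \eqref{drift} by $H_tU_t+S_t$, with
nonnegative adapted locally bounded processes $H$ and $S$. Given such a
bound and $M,\varepsilon>0$, consider the local supermartingale
\[
\varepsilon+U_t\exp\Big(-\int_0^tH_s\,ds\Big)-\int_0^tS_s\,ds .
\]
Stop it as soon as $\int_0^tH_s\,ds>M$ or $\int_0^tS_s\,ds>\varepsilon$.
The stopped process is nonnegative, hence a supermartingale, and it
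starts from $\varepsilon$. A discrepancy in $\Lambda_r$ forces
$U\ge\psi(r)$. By the maximal inequality, the probability in
\eqref{agree} is at most
\begin{equation}\label{three}
\PP\Big(\int_0^TH_t\,dt>M\Big)
+\PP\Big(\int_0^TS_t\,dt>\varepsilon\Big)
+\frac{\varepsilon e^M}{\psi(r)} .
\end{equation}

\smallskip\noindent
\emph{Step 2: case {\rm(I)}.}
Since $a$ is even, the bracket in \eqref{drift} equals
$a(x-y)[\psi(x)-\psi(y)]$. It can be positive only if $|x|<|y|$. If
$|x|\le|y|/2$, then $a(x-y)\le C\psi(y)$, because $\beta=0$. For a fixed
$y$, these $x$ contribute at most $C\psi(y)\Phi(\eta)$.

Now let $|y|/2<|x|<|y|$, and put $\delta=\min\{1,(p-d)/2\}$. Then
\[
\frac{\psi(x)}{\psi(y)}-1\le C\,\frac{|y|-|x|}{1+|y|}
\le C\,\frac{|x-y|^\delta}{(1+|y|)^{\delta}} .
\]
Since $p-\delta>d$, summation over cells shows that these $x$ contribute
at most $C\psi(y)(1+|y|)^{-\delta}\rho_{|y|}(\eta)$. Thus the first line
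of \eqref{drift} is at most $H_tU_t$, where
\[
H_t=C\Big(1+\Phi(\eta_t)+\sum_{j\ge0}2^{-j\delta}\rho_{2^j}(\eta_t)\Big).
\]

We have two bounds on $\E\rho_s(\eta_t)$ for $s\ge1$. At most $Cs^d$
cells meet $\Lambda_s$. Jensen's inequality and \eqref{e1} with
$\lambda=1$, $n=\infty$ therefore give
\[
\E\rho_s(\eta_t)\le C(1+\log s+1/t).
\]
Also $\rho_s\le\Phi/\psi(s)$, so \eqref{tail} gives
$\E\rho_s(\eta_t)\le C_T\,\omega(0)/\psi(s)$. Use the second bound for
$t\le\psi(s)$ and the first for $t>\psi(s)$. This yields
\[
\int_0^T\E\rho_s(\eta_t)\,dt\le C_T(1+\omega(0)+\log s).
\]
Summing over $s=2^j$, we see that $\E\int_0^TH_t\,dt$ is bounded
uniformly in $R$.

In the second line of \eqref{drift} we have $|y|\ge R$. For
$|x|\le R/2$, again $a(x-y)\le C\psi(y)$. For $|x|>R/2$,
$\psi(x)=\psi_{R/2}(x)$. So this line is at most
\[
S_t=C(1+\Phi(\eta_t))I_t .
\]
By \eqref{var}, $\sup_{t\le T}\Phi(\eta_t)$ is bounded in $L^1$
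uniformly in $R$. By \eqref{I2}, $\int_0^TI_t\,dt\to0$ in probability.
Hence $\int_0^TS_t\,dt\to0$ in probability. In \eqref{three}, let
$R\to\infty$, then $\varepsilon\to0$, and then $M\to\infty$. This proves
\eqref{agree}.

\smallskip\noindent
\emph{Step 3: case {\rm(II)}.}
By \eqref{conv},
$\sum_{x\in\eta}a(x-y)\psi(x)\le C\rho_R(\eta)\psi(y)$ for all $y$.
Dropping the negative term in \eqref{drift}, we may take
\[
H_t=C_*(1+\rho_R(\eta_t)),\qquad S_t=H_tI_t,
\]
where $C_*$ does not depend on $T$, $R$, $\kappa$ or $\mu_0$. Define
\begin{equation}\label{kappa}
\alpha=\frac{p-d}{3p},\qquad\kappa_0=\frac{\alpha}{6+24C_*/a_0}.
\end{equation}
Put $\ell=-\log\psi(R)$ and $n=e^{2\kappa\ell}$. At most $Ce^\ell$ cells
meet $\Lambda_R$. We have $\psi_s\le\psi(s)^\alpha\psi^{1-\alpha}$ and
$p(1-\alpha-\kappa)>d$. Also $\psi(R/2)^2\le\psi(R)$ by \eqref{sub}.
Summation over cells then gives
\begin{equation}\label{om}
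\omega(R/2)\le C(1+\mu_0(W))\,e^{-\alpha\ell/2}.
\end{equation}

Since $\rho_R(\gamma)\le CW(\gamma)e^{\kappa\ell}$, the event
$\{\rho_R(\eta_0)\le n\}$ has probability tending to one. Let $\E'$
denote expectation conditioned on this event, and apply Lemma \ref{expm}
with this $n$. By Jensen's inequality,
\[
\E'\big(\rho_R(\eta_t)-g_1(t)\big)_+\le\ell+C,\qquad
\E'\rho_R(\eta_t)\le\frac{\ell+C}\lambda+K_\lambda
+\frac{4\lambda}{a_0t}.
\]
As $\lambda$ is arbitrary, the second bound shows that
$\E'\rho_R(\eta_t)=o(\ell)$ for each $t>0$. The first bound allows us to
use dominated convergence, so
\[
\E'\int_0^T\big(\rho_R(\eta_t)-g_1(t)\big)_+dt=o(\ell).
\]
Furthermore,
\[
\int_0^Tg_1(t)\,dt=\frac4{a_0}\log\Big(1+\frac{a_0Tn}4\Big)
=\frac{8\kappa\ell}{a_0}+O(1).
\]
Hence the first term of \eqref{three} tends to zero for
$M=12C_*\kappa\ell/a_0$.

By \eqref{e2} with $s=0$, the conditional probability that
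$\sup_{t\le T}\rho_R(\eta_t)>3n$ is at most $C_Te^{\ell-n}$, which tends
to zero. Outside this event, $S_t\le4C_*nI_t$. Take
$\varepsilon=e^{(3\kappa-\alpha/2)\ell}$. By \eqref{I2}, \eqref{om} and
Markov's inequality, the second term of \eqref{three} is at most
$o(1)+O(e^{-\kappa\ell})$. Finally, $\varepsilon e^M\to0$ because
$\kappa<\kappa_0$.
\end{proof}

\subsection{Construction of the process}

\begin{lemma}\label{exist}
If $\mu_0(W)<\infty$, the martingale problem with initial state $\mu_0$
has a solution $P$ with the following properties. For all $r$ and $T$,
the law of $(\gamma_t|_r)_{t\le T}$ is the total variation limit of the
laws of $(\eta^R_t|_r)_{t\le T}$. The marginals of $P$ satisfy
\eqref{cdi}, and
\begin{equation}\label{supW}
\E\sup_{s\le t\le T}W(\gamma_t)<\infty,\qquad 0<s<T .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{I1}, Proposition \ref{key} applies to the driven systems
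$\eta^{R'}$, for any choice of $R'=R'(R)\ge R$. So the laws of
$(\eta_t^R|_r)_{t\le T}$ are Cauchy in total variation. They are
measures on the standard Borel space of right-continuous step paths in
$\Gamma_r$ with finitely many jumps. Their limits are consistent in $r$
and $T$. Kolmogorov's extension theorem gives a $\Gamma$-valued process
$(\gamma_t)$ with these local laws.

The bounds \eqref{tail}, \eqref{var}, \eqref{e1} and \eqref{e2}, the
last two with $n=\infty$, pass to the limit. Indeed, each concerns
expectations of increasing limits of bounded local functionals. In
particular, \eqref{cdi} holds. By \eqref{var}, $t\mapsto\psi\gamma_t$ is
almost surely the limit of the step paths $t\mapsto\psi\gamma_t|_r$ in
total variation, locally uniformly in $t$. So the paths lie in
$\mathfrak D$. The bound \eqref{supW} follows from \eqref{var} in case
(I), and from \eqref{Wbound} and \eqref{e2} in case (II).

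It remains to prove the martingale property. Let $F\in\mathcal F$ depend
only on $\gamma|_r$. Take $0<s<t$ and a bounded functional $Y$ of the
path on $[0,s]$ restricted to some ball. For $R\ge r$ we have $L_RF=LF$
on $\Gamma_R$, and hence
\begin{equation}\label{mart}
\E\Big[Y(\eta^R)\Big(F(\eta^R_t)-F(\eta^R_s)
-\int_s^tLF(\eta_u^R)\,du\Big)\Big]=0 .
\end{equation}
For $r'\ge r$,
\[
|LF(\gamma)-LF(\gamma|_{r'})|
\le C_F(1+\gamma(\Lambda_r))\,\gamma(\psi\one_{X\setminus\Lambda_{r'}}).
\]
By \eqref{e1}, all moments of the cell counts are bounded uniformly in
$z$, $R$ and $u\ge s$, and the same holds for the limit process. So the
expectation of the right-hand side tends to zero as $r'\to\infty$,
uniformly over all these laws. For fixed $r'$, the local function
$LF(\gamma|_{r'})$ is bounded in $L^2$ uniformly over the same laws. We
may therefore pass to the limit in \eqref{mart}.

By \eqref{LF} and \eqref{tail}, $\sup_{t\le T}|M^F_t|$ is integrable.
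Right-continuity then extends the martingale property to $s=0$ and to
the filtration $(\mathfrak F_t)$.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}
By Lemmas \ref{exist} and \ref{true}, the marginals of the process just
constructed form a solution with properties (a)--(c). Let $(\mu_t)$ be
any solution starting from $\mu_0$, and fix $T$. For each $R\ge2$, take
the driven system of Lemma \ref{mimic} with $\varepsilon=1/R$, and apply
Proposition \ref{key}. For all $r$ and $t\le T$, the law of
$\eta_t^R|_r$ then converges in total variation to the law of
$\gamma|_r$ under $\mu_t$. The processes $\eta^R$ depend only on
$\mu_0$. So these local laws, and with them $\mu_t$, are uniquely
determined. \hfill$\square$

\subsection{The proof of Theorem \ref{T2}}
For $W(\gamma)<\infty$, let $P_\gamma$ be the solution from Lemma
\ref{exist} with $\mu_0=\delta_\gamma$, and put
$p_t(\gamma,\cdot)=P_\gamma(\gamma_t\in\cdot)$. On local events,
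$P_\gamma$ is a pointwise limit of measurable functions of $\gamma$.
Hence $\gamma\mapsto P_\gamma$ is measurable. If $\mu(W<\infty)=1$, the
mixture $P_\mu=\int P_\gamma\,\mu(d\gamma)$ solves the martingale
problem, because the times $\tau_n$ in the proof of Lemma \ref{true}
turn $M^F$ into a martingale with a bound independent of $\gamma$. By
\eqref{supW}, its paths stay in $\{W<\infty\}$.

Let $P$ be any solution with initial state $\mu$. By conditioning on
$\{W(\gamma_0)\le n\}$, we may assume that $\mu(W)<\infty$. Let $\tau$
be a bounded stopping time with $W(\gamma_\tau)<\infty$ almost surely.
Let $B\in\mathfrak F_\tau$ be an event of positive probability on which
$W(\gamma_\tau)$ is bounded. By Lemma \ref{true} and optional stopping,
$\mu'_t=P(\gamma_{\tau+t}\in\cdot\mid B)$ solves the Fokker-Planck
equation, and $\mu_0'(W)<\infty$. The marginals of $P_{\mu_0'}$ solve it
too. By Theorem \ref{T1},
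$\mu'_t=\int p_t(\gamma,\cdot)\mu'_0(d\gamma)$. Since $B$ is arbitrary,
\begin{equation}\label{markov}
P(\gamma_{\tau+t}\in\cdot\mid\mathfrak F_\tau)=p_t(\gamma_\tau,\cdot).
\end{equation}

With $\tau=0$, this shows that $W(\gamma_t)<\infty$ almost surely for
each $t$. So \eqref{markov} applies to all deterministic times. It
determines the finite-dimensional distributions, and thus $P=P_\mu$. The
paths of $P$ therefore stay in $\{W<\infty\}$, and \eqref{markov} holds
for all bounded stopping times. Considering $\tau\wedge n$ extends it to
all finite ones. \hfill$\square$

\section{Non-uniqueness}

This section is devoted to the proof of Theorem \ref{T3}. After a change
of the time scale, $a(0)=1$. In part (a), choose $v$ with $a(v)>0$ and
$2|v|>\sup\{|x|:a(x)>0\}$. In both parts we then have $c:=a(v)>0$ and
$a(kv)=0$ for $|k|\ge2$.

\subsection{A finite chain of clusters}
Let $288^4\le N_0<N_1<\cdots$ be integers, to be chosen below, and put
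$\gamma=\sum_{k\ge0}N_k\delta_{kv}$. Start the process from the finite
configuration $\sum_{k=0}^nN_k\delta_{kv}$. The number $Y_k(t)$ of
particles at $kv$ decreases by one at rate
\[
Y_k(Y_k-1+h_k),\qquad h_k=c(Y_{k-1}+Y_{k+1}),\qquad Y_{-1}=Y_{n+1}=0 .
\]
We realize this process by giving the particles independent standard
exponential clocks. A particle dies when its integrated death rate
reaches the value of its clock. Set
\[
t_k=N_k^{-3/4},\qquad f_k(t)=\frac1{6(t+1/N_k)} .
\]
For $k\ge1$, let $\vartheta_{k,i}$, $1\le i\le N_{k-1}$, be independent
random variables with
\[
\PP(\vartheta_{k,i}>t)=\exp\Big(-c\int_0^tf_k(s)\,ds\Big)
=(1+N_kt)^{-c/6}.
\]
Define
\[
B_k=\Big\{\max_i\vartheta_{k,i}<t_k,\ \ c\sum_i\vartheta_{k,i}\le\frac18\Big\},
\qquad
\epsilon=\sum_{k\ge0}e^{-N_k^{1/4}}+\sum_{k\ge1}\PP(B_k^c).
\]

\begin{lemma}\label{parity}
Let $t\in[t_1,t_0]$. Then $\PP(Y_0(t)=0)\le\epsilon$ if $n$ is even, and
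$\PP(Y_0(t)=0)\ge1-\epsilon$ if $n$ is odd.
\end{lemma}

\begin{proof}
Call $k\in\{0,\dots,n\}$ \emph{strong} if $n-k$ is even, and \emph{weak}
otherwise. Let $\tau$ be the first time $s$ at which $s\le t_k$ and
$Y_k(s)<f_k(s)$ for some strong $k$. Put $\tau=\infty$ if there is no
such time. Since $f_k$ is decreasing and $Y_k(0)>f_k(0)$, a finite
$\tau$ is attained at a jump.

\emph{Weak clusters.} Every weak index has the form $k-1$ with $k$
strong. Before $\tau\wedge t_k$, each particle at $(k-1)v$ has death
rate at least $cf_k(s)$. Realize $\vartheta_{k,i}$ as the time at which
$c\int_0^sf_k(u)\,du$ reaches the clock of the $i$th such particle. On
$B_k$, that particle is dead by time $\vartheta_{k,i}$ unless
$\tau\le\vartheta_{k,i}$. Hence $c\int_0^\tau Y_{k-1}\,ds\le1/8$ on
$B_k$. Let $B$ be the intersection of the $B_k$ over all strong $k\ge1$.
On $B$,
\begin{equation}\label{hazard}
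\int_0^\tau h_k\,ds\le\frac14\qquad\text{for all strong }k .
\end{equation}

\emph{Strong clusters.} Fix a strong $k$ and put $\lambda=N_k^{5/4}$.
For $s\le\tau\wedge t_k$, define
\[
G_s=\exp\Big(-4\int_0^sh_k\,du\Big),\qquad
Z_s=\exp\Big(\lambda\Big[\frac{G_s}{Y_k(s)}-2s\Big]\Big).
\]
Before $\tau\wedge t_k$ we have $Y_k\ge f_k(t_k)\ge N_k^{3/4}/12$. Hence
$Y_k(Y_k-1)\ge N_k^{3/2}/288\ge\lambda$. A jump of $Y_k$ multiplies $Z$
by $e^w$, where $w=\lambda G/(Y_k(Y_k-1))\le1$. Since $e^w-1\le2w$, the
drift of $Z$ is at most
\[
\lambda Z\Big[-\frac{4h_kG}{Y_k}-2
+2G\Big(1+\frac{h_k}{Y_k-1}\Big)\Big]\le0 .
\]
So $Z$ stopped at $\tau\wedge t_k$ is a supermartingale, with
$Z_0=e^{\lambda/N_k}$. It stays below $e^{2\lambda/N_k}$ outside an
event of probability at most $e^{-\lambda/N_k}=e^{-N_k^{1/4}}$. Outside
that event and on $B$, \eqref{hazard} gives
\[
\frac1{Y_k(s)}\le2e\Big(s+\frac1{N_k}\Big)<\frac1{f_k(s)},
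\qquad s\le\tau\wedge t_k .
\]

With probability at least $1-\epsilon$, the event $B$ occurs and the
last inequality holds for all strong $k$. In that case $\tau=\infty$. If
$n$ is even, then $0$ is strong, and $Y_0(t_0)\ge f_0(t_0)>0$. If $n$ is
odd, then $1$ is strong, and $B_1$ gives $Y_0(t_1)=0$. Since $Y_0$ is
nonincreasing, the lemma follows.
\end{proof}

\subsection{The proof of Theorem \ref{T3}}
We first choose the $N_k$ so that $\epsilon\le1/4$. For large $N_0$, the
first series in $\epsilon$ is at most $1/8$. Also,
\[
\PP\big(\max_i\vartheta_{k,i}\ge t_k\big)\le N_{k-1}N_k^{-c/24}.
\]
In part (a), choose $N_k$ recursively, so large that this bound is at
most $2^{-k-3}$ and $cN_{k-1}t_k\le1/8$. Then
$\PP(B_k^c)\le2^{-k-3}$.

In part (b), $c\ge36$ and $N_k=128^kN_0$. Direct integration gives
\[
c\,\E\vartheta_{k,i}=\frac{6c}{(c-6)N_k}\le\frac8{N_k},\qquad
c^2\,\E\vartheta_{k,i}^2=\frac{72c^2}{(c-6)(c-12)N_k^2}
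\le\frac{130}{N_k^2}.
\]
So $c\sum_i\vartheta_{k,i}$ has mean at most $1/16$ and variance at most
$2/N_k$. By Chebyshev's inequality,
$\PP(B_k^c)\le N_k^{-1/2}+512/N_k$. The sum of these bounds is at most
$1/8$ for large $N_0$.

It remains to let $n\to\infty$. The sub-configurations of $\gamma$ form
the compact space $K=\prod_k\{0,\dots,N_k\}$. The functions of finitely
many coordinates form a dense subalgebra of $C(K)$. This algebra
contains the restrictions of all $F\in\mathcal F$, and $L$ maps it into
itself. For such an operator on a compact metric space, any sequence of
cadlag solutions of the martingale problem is relatively compact, and
each limit point is again a solution; see
\cite[Theorems 3.9.1, 3.9.4 and Lemma 4.5.1]{EK}.

Let $P^{\rm ev}$ and $P^{\rm odd}$ be limit points along even and odd
$n$. Both start from $\gamma$, and their marginals solve the
Fokker-Planck equation. Along the two subsequences, the marginals
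converge for all but countably many $t$
\cite[Lemma 3.7.7 and Theorem 3.7.8]{EK}. The set $\{Y_0=0\}$ is open
and closed in $K$. So by Lemma \ref{parity}, for some $t\in(t_1,t_0)$,
\[
P^{\rm ev}(Y_0(t)=0)\le\frac14,\qquad
P^{\rm odd}(Y_0(t)=0)\ge\frac34 .
\]
The two solutions are therefore different. In part (b) with
$\beta|v|>\log128$, we have $\Phi(\gamma)<\infty$, and the topology of
$K$ is the one induced from $\Gamma_*$. Hence $P^{\rm ev}$ and
$P^{\rm odd}$ are also solutions in the sense of Definition \ref{dMP}.
\hfill$\square$

\end{document}
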